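\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cj}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{On Lagrange polynomials and the exact rate of growth of Lebesgue constants on planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
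\maketitle

\begin{abstract}
Bialas-Ciez, Kosek and Stawiska showed that, on a regular polynomially convex planar set, Lebesgue constants are subexponential exactly when the $n$-th root of the least product of distances from one node to the others tends to the capacity. We determine, for every compact set of positive capacity and every value of this limit, the largest possible exponential growth rate of the Lebesgue constants. It follows that their equivalence holds if and only if the set is regular. For uniformly perfect sets we solve the same problem in each fixed degree, with an error term of optimal order. Finally, for arbitrary nodes on an arbitrary continuum we bound the Lebesgue constant by a value of a Chebyshev polynomial. The bound involves only absolute constants and is essentially attained on a segment.
\end{abstract}

\section{Introduction}

Let $E\subset\cj$ be compact and let $Z=\{\zeta_0,\dots,\zeta_n\}$, $n\ge1$, consist of distinct points of $E$. Put
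\[
\Lambda(E,Z):=\max_{z\in E}\sum_{k=0}^n\prod_{j\ne k}\left|\frac{z-\zeta_j}{\zeta_k-\zeta_j}\right|,
\qquad
\delta(Z):=\min_k\prod_{j\neq k}|\zeta_k-\zeta_j| .
\]
The Lebesgue constant $\Lambda(E,Z)$ governs the stability of Lagrange interpolation, and its subexponential growth implies the other classical criteria for good nodes (see \cite{BBCL}). The number $\delta(Z)$ is much easier to compute. By an \emph{array} we mean a sequence $(Z_n)$ in which $Z_n$ consists of $n+1$ points. Our starting point is the following result.

\begin{thm}[{\cite[Main Theorem 1.2]{BKS}}]\label{thm:BKS}
For an array in a regular, polynomially convex compact set $E$, one has $\Lambda(E,Z_n)^{1/n}\to1$ if and only if $\delta(Z_n)^{1/n}\to\capa E$.
\end{thm}

Later progress has concerned particular nodes, above all Leja points. V.~Totik \cite{To}, extending \cite{TT} and \cite{A16}, proved that their Lebesgue constants are subexponential on every compact set of positive capacity. Polynomial bounds on the real line were obtained in \cite{AN} and improved in \cite{Pou}. For arbitrary nodes we know of no sharpening of Theorem~\ref{thm:BKS}. That theorem gives no rate, and it says nothing about irregular sets or about limits other than $\capa E$.

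In this article we ask how large $\Lambda(E,Z)$ can be when $\delta(Z)$ is given. For $\capa E>0$ write
\[
\eps(Z):=\log\capa E-\frac1n\log\delta(Z),\qquad \lambda(Z):=\frac1n\log\Lambda(E,Z).
\]
The answer is expressed through the Green functions $g_K$ of subsets of $E$:
\begin{equation}\label{F}
F_E(\eps):=\sup\Big\{\max_E g_K:\ K\subset E\text{ compact},\ \capa K\ge e^{-\eps}\capa E\Big\},\quad \eps\ge0 .
\end{equation}

\begin{mainthm}\label{main}
Let $E\subset\cj$ be any compact set with $\capa E>0$.
\begin{enumerate}
\item[(i)] If an array in $E$ satisfies $\eps(Z_n)\to\eps\in\mathbb R$, then
\[
0\le\eps\le\liminf_{n\to\infty}\lambda(Z_n)\le\limsup_{n\to\infty}\lambda(Z_n)\le F_E(\eps).
\]
\item[(ii)] For every $\eps\ge0$ some array in $E$ satisfies $(\eps(Z_n),\lambda(Z_n))\to(\eps,F_E(\eps))$. If $E$ is regular, every pair $(\eps,\lambda)$ with $0\le\eps\le\lambda\le F_E(\eps)$ is such a limit.
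\item[(iii)] The condition $\Lambda(E,Z_n)^{1/n}\to1$ always implies $\delta(Z_n)^{1/n}\to\capa E$. The converse holds for all arrays in $E$ if and only if $E$ is regular.
\end{enumerate}
\end{mainthm}

The same function describes what happens in a fixed degree. Let $\lambda_n^*(\eps)$ be the supremum of $\lambda(Z)$ over all $(n+1)$-point sets $Z\subset E$ with $\eps(Z)\le\eps$. In Section~\ref{s:rate} we prove

\begin{thm}\label{thm:rate}
{\rm(i)} If $g_E$ is H\"older continuous, then there is $C=C(E)$ such that for every $n\ge1$ and every $(n+1)$-point set $Z\subset E$
\[
\eps(Z)\le\lambda(Z)\le F_E\Big(\eps(Z)+C\,\frac{\log(n+1)}n\Big).
\]
{\rm(ii)} If the outer boundary of $E$ is uniformly perfect, then there is $C=C(E)$ such that
\[
\left|\frac{\lambda^*_n(\eps)}{F_E(\eps)}-1\right|\le C\,\frac{\log n}{n\eps}\qquad\text{for all } n\ge2,\ \eps>0 .
\]
\end{thm}

For the sets in (ii), and for no others, $F_E(\eps)$ is comparable to $\sqrt\eps$ near $0$ (Proposition~\ref{prop:sqrt}). For continua we obtain an explicit inequality, in which $T_m$ denotes the classical Chebyshev polynomial.

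\begin{thm}[cf. Theorem~\ref{thm:S} and Example~\ref{exa:segment}]\label{thm:cont}
There is an absolute constant $C$ such that for every continuum $E$ and every $(n+1)$-point set $Z\subset E$, with $D:=(\capa E)^n/\delta(Z)$,
\[
D\le\Lambda(E,Z)\le 8(n+1)\,T_{2n}\big((CnD)^{1/(2n)}\big).
\]
If $E$ is a segment and $n\ge2$, then every $D\ge1/(2n)$ is attained by some $Z$ with $\Lambda(E,Z)\ge T_{2n}\big((2nD)^{1/(2n)}\big)$.
\end{thm}

For instance, on a continuum the inequality $\delta(Z)\ge(\capa E)^n$ forces $\log\Lambda(E,Z)\le(2+o(1))\sqrt{n\log n}$, and the constant $2$ is best possible.

Estimates of the quantity \eqref{F} are Remez-type inequalities in terms of capacity, a subject developed by V.~Andrievskii (see \cite{A01} and \cite[Section 3.1]{A06}). The link with interpolation is Theorem~\ref{thm:dual}, which shows that the Green functions in \eqref{F} are extremal in a much larger class. This class contains the normalized logarithm of every Lebesgue function.

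We write $\widehat E$ for the polynomially convex hull of $E$, so that $\partial\widehat E$ is the outer boundary, and $\D(z,r)$ for a closed disk. A continuum is assumed to have more than one point. One more notion was used above.

\begin{defin}\label{def:up}
A compact set $X$ with at least two points is \emph{uniformly perfect} if there is $\beta\in(0,1)$ such that $X$ meets $\{z:\beta r\le|z-x|\le r\}$ whenever $x\in X$ and $0<r\le\diam X$.
\end{defin}

By \cite{Po}, such a set satisfies $\capa(X\cap\D(x,r))\ge\beta' r$ for the same $x,r$ and some $\beta'>0$. Its Green function is H\"older continuous (see \cite{Li}).

\section{The Green function and an extremal problem}\label{s:green}

\subsection{Potentials}

\begin{nota}
For a compactly supported positive measure $\nu$ put $p_\nu(z):=\int\log|z-\zeta|\,d\nu(\zeta)$. If $K$ is compact and $\capa K>0$, then $\mu_K$ is its equilibrium measure and $g_K:=p_{\mu_K}-\log\capa K$. The area mean of a function $u$ over $\D(z,r)$ is denoted by $u^r(z)$. Throughout, $E$ is compact, $c:=\capa E>0$, $D_\infty:=\cj\setminus\widehat E$ and
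\[
\omega(r):=\max\{g_E(z):\dist(z,E)\le r\}.
\]
\end{nota}

We use the following standard facts (see \cite{Ra}, \cite{ST}); q.e. means outside a polar set.
\begin{itemize}
\item[(P1)] $g_K\ge0$ in $\cj$ and $g_K=0$ q.e. on $K$. Hence $\int p_\nu\,d\mu_K=\nu(K)\log\capa K$ for every $\nu$ of finite energy on $K$. The set $K$ is \emph{regular} exactly when $g_K=0$ on all of $K$, and then $g_K$ is continuous.
\item[(P2)] (Domination.) If $\sigma,\sigma'$ have equal masses, $\sigma$ has finite energy and $p_{\sigma'}\le p_\sigma+b$ holds $\sigma$-a.e., then it holds everywhere.
\item[(P3)] (Descent.) If measures $\nu_j$ on $E$ converge weak* to $\nu$ and $z_j\to z$, then $\limsup p_{\nu_j}(z_j)\le p_\nu(z)$. Moreover $p^r_{\nu_j}\to p^r_\nu$ pointwise, since the averaged kernel is continuous.
\end{itemize}
By Jensen's formula, the mean of $g_E$ over the circle $|z-x|=R$ is at least $\mu_E(\D(x,r))\log(R/r)$ for $r<R$. In particular,
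\begin{equation}\label{mass}
\mu_E(\D(x,r))\le\omega(2r)/\log2,\qquad x\in E .
\end{equation}

\begin{lem}\label{lem:ivt}
If $A\subset B$ are compact, $y>0$ and $\capa A\le y\le\capa B$, then $\capa K=y$ for some compact $K$ with $A\subset K\subset B$.
\end{lem}

\begin{proof}
Assume that $\diam B<1$. Then $\kappa(X):=1/\log(1/\capa X)$ is subadditive on Borel subsets of $B$ \cite[Theorem 5.1.4]{Ra}. Cover $B$ by finitely many closed disks of a small radius $r$ and adjoin their intersections with $B$ to $A$ one at a time. The first set $K_1$ with $\capa K_1\ge y$ satisfies $\kappa(K_1)\le1/\log(1/y)+1/\log(1/r)$. Repeat this with $K_1$ in place of $B$, and so on, with radii tending to $0$. The intersection of the resulting decreasing sequence has capacity $y$.
\end{proof}

\subsection{A second formula for $F_E$}

Let $\LL$ be the class of \emph{nonnegative} subharmonic functions $v$ in $\cj$ with $v(z)\le\log^+|z|+O(1)$.

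\begin{rem}\label{rem:red}
Let $v\in\LL$ and $0<\theta<1$. For large $R$ the function $\max(\theta v,\log|z|-R)$ equals $\theta v$ on a prescribed disk and $\log|z|-R$ near infinity. It therefore has the form $p_\nu+b$, with $\nu$ a compactly supported probability measure. Letting $\theta\to1$, we may assume that $v$ itself has this form in the inequalities below, which involve $v$ only on bounded sets.
\end{rem}

\begin{thm}\label{thm:dual}
For every $\eps\ge0$,
\[
F_E(\eps)=\sup\Big\{\max_Ev:\ v\in\LL,\ \int v\,d\mu_E\le\eps\Big\}.
\]
\end{thm}

\begin{proof}
For $K\subset E$ we have $g_K\in\LL$ and, by (P1), $\int g_K\,d\mu_E=\log(c/\capa K)$. This gives one inequality. For the other, fix $z_0\in E$ and $v=p_\nu+b\in\LL$ with $\int v\,d\mu_E\le\eps$. We must show that $v(z_0)\le F_E(\eps)$. If $\eps=0$, then $v=0$ $\mu_E$-a.e., and $v\le g_E$ by (P2). So let $\eps>0$. Rescale so that $\diam E\le1$. Then potentials of measures on $E$ are nonpositive on $E$, and $a:=\log c-\eps<0$.

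\underline{Step I.} We use the weighted equilibrium problem familiar from the theory of incomplete polynomials. For $0<s<1$, apply \cite[Theorem I.1.3]{ST} to the weight $|z-z_0|^{s/(1-s)}$. It gives a measure $\sigma_s$ of mass $1-s$ and finite energy, with support $X_s\subset E$, and a constant $m_s$ such that
\[
H_s(z):=p_{\sigma_s}(z)+s\log|z-z_0|-m_s
\]
is $\le0$ q.e. on $E$ and $\ge0$ on $X_s$. The same inequalities hold for $s=0$ with $\sigma_0:=\mu_E$, $X_0:=E$, $H_0:=g_E$. By (P2), $H_s\le g_E$ in $\cj$, and hence $m_s\ge\log c$. By Fubini's theorem,
\[
\int v\,d\sigma_s+sv(z_0)-\int v\,d\mu_E=\int(H_s-g_E)\,d\nu+m_s-\log c .
\]
Since $v\ge0$, this yields
\begin{equation}\label{weakdual}
s\,v(z_0)\le m_s-a .
\end{equation}

\underline{Step II.} Fix $\eta\in(0,1)$. We will find $s\in(0,1)$ and a compact $K\subset E$ with
\begin{equation}\label{strongdual}
\capa K=e^a,\qquad s\,g_K(z_0)\ge m_s-a-\eta|a| .
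\end{equation}
Put $s_j:=1-(1-\eta)^j$ for $j\ge0$.

Suppose first that $\capa X_{s_j}<e^a$ for some $j$, and take the least such $j$. Then $j\ge1$. Write $s=s_j$ and $s'=s_{j-1}$, so that $s=(1-\eta)s'+\eta$. The inequality
\[
(1-\eta)H_{s'}(z)+\eta\log|z-z_0|\le H_s(z)
\]
holds q.e. on $X_s$. The terms $s\log|z-z_0|$ on its two sides cancel, so by (P2) it holds everywhere. Thus $H_s(z)\ge\eta\log|z-z_0|$ on $X_s\cup X_{s'}$. By Lemma~\ref{lem:ivt} choose $K$ of capacity $e^a$ with $X_s\subset K\subset X_s\cup X_{s'}$. As $\sigma_s$ lives on $K$, (P1) gives
\[
s\,g_K(z_0)+a-m_s=\int H_s\,d\mu_K\ge\eta\,p_{\mu_K}(z_0)\ge\eta a ,
\]
which is \eqref{strongdual}.

If there is no such $j$, take $s=s_j$ with $1-s\le\eta$ and choose $K\subset X_s$ of capacity $e^a$. Then $0\le\int H_s\,d\mu_K\le s(g_K(z_0)+a)-m_s$, and \eqref{strongdual} follows again.

\underline{Step III.} We have $g_K(z_0)\le|a|$ and $m_s-a\ge\eps$, so \eqref{strongdual} implies $s\ge\eps/|a|-\eta$. By \eqref{weakdual} and \eqref{strongdual}, $v(z_0)\le F_E(\eps)+\eta|a|/s$. It remains to let $\eta\to0$.
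\end{proof}

\begin{cor}\label{cor:F}
The function $F_E$ is the same for $E$, $\widehat E$ and $\partial\widehat E$. We have $F_E(0)=\max_Eg_E$, and for $\eps,\eta\ge0$, $t\ge1$,
\[
\eps\le F_E(\eps)\le\eps+\log\frac{\diam E}c,\quad F_E(\eps+\eta)\ge F_E(\eps)+\eta,\quad F_E(t\eps)\le tF_E(\eps).
\]
\end{cor}

\begin{proof}
The three sets have the same equilibrium measure and give the same maximum to each $v\in\LL$. The value $F_E(0)$ was found in the last proof. The upper bound follows from $p_{\mu_K}\le\log\diam E$ on $E$. For the remaining inequalities note that $v+\eta$ and $v/t$ belong to $\LL$ if $v$ does.
\end{proof}

\subsection{The size of $F_E$}

The next inequality belongs to the circle of results in \cite{A01} and \cite[Section 3.1]{A06}, and we claim no novelty for it. We include a proof, modelled on Hayman's treatment of circumferentially mean univalent functions \cite{Ha}.

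\begin{prop}\label{prop:cont}
If $E$ is a continuum, then $F_E(\eps)\le2\arcosh e^{\eps/2}$. Equality holds for a segment.
\end{prop}

\begin{proof}
Assume that $E=\widehat E$. Let $K$ be as in \eqref{F} and $\lambda:=\max_Eg_K$. The function $g_K-g_E$ is harmonic in the simply connected domain $D_\infty\cup\{\infty\}$. Hence $e^{g_K}=|f|$ for some $f$ holomorphic in $D_\infty$, and $|f(z)/z|\to1/\capa K$ at infinity. The compact set $X:=\cj\setminus f(D_\infty)$ contains $\D(0,1)$. By subordination \cite[Theorem 5.2.3]{Ra}, $\capa X\le c/\capa K\le e^\eps$.

We claim that $X$ meets every circle $|\xi|=e^t$ with $0<t<\lambda$. The Riesz measure of $\max(g_K,t)$ has mass $1$, and in $D_\infty$ it is the pull-back by $f$ of the normalized length on this circle. So the number of solutions of $f(z)=\xi$, counted with multiplicity, has mean at most $1$ on the circle. The set where this number is at least $2$ is open. If $X$ missed the circle, the number would therefore be identically $1$ there, and the preimage of the circle would be a Jordan curve in $D_\infty$ on which $g_K=t$. The connected set $E$ lies inside or outside this curve. In the first case $\lambda\le t$ by the maximum principle. In the second, $g_K$ is constant inside the curve and hence in $D_\infty$. Both are impossible.

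Circular symmetrization does not increase capacity (P\'olya and Szeg\H o; see \cite[Chapter 4]{Ha}). Consequently
\[
e^\eps\ge\capa X\ge\capa\big(\D(0,1)\cup[1,e^\lambda]\big)=\cosh^2(\lambda/2).
\]
For $E=[-1,1]$ and $K=[-1,2e^{-\eps}-1]$ we have $g_K(1)=\arcosh(2e^\eps-1)=2\arcosh e^{\eps/2}$.
\end{proof}

\begin{prop}\label{prop:sqrt}
{\rm(i)} If $E$ is regular, then $F_E(\eps)\ge\sqrt{\eps/18}$ for all $\eps>0$.

{\rm(ii)} $F_E(\eps)=O(\sqrt\eps)$ as $\eps\to0$ if and only if $\partial\widehat E$ is uniformly perfect.
\end{prop}

\begin{proof}
We may assume that $E=\partial\widehat E$.

(i) By (P2), $g_E(z+h)\le g_E(z)+\omega(|h|)$ (an observation due to Z.~B\l ocki), so $\omega$ is subadditive. Given $y>0$, choose $r$ with $\omega(r)=y$, and then $x\in E$ and $z\in\D(x,r)$ with $g_E(z)=y$. We show that $F_E(2y^2)\ge y/3$. For $y\ge1/6$ this follows from $F_E(\eps)\ge\eps$. Otherwise \eqref{mass} gives $\mu_E(\D(x,2r))\le6y<1$, so $K:=\{\zeta\in E:|\zeta-x|\ge2r\}$ has positive capacity. By Harnack's inequality, $\lambda:=\max_Eg_K\ge g_K(x)\ge g_K(z)/3\ge y/3$. Also $\int g_K\,d\mu_E\le6y\lambda$. Now apply Theorem~\ref{thm:dual} to $yg_K/(3\lambda)$.

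(ii) Let $E$ be uniformly perfect; constants $C$ depend only on $E$. Let $K$ be as in \eqref{F}, with $\eps\le1$ and $\lambda:=\max_Eg_K>0$. The function $u:=g_K-g_E\ge0$ is harmonic in $D_\infty\cup\{\infty\}$, and $u(\infty)\le\eps$. The maximum principle for $g_K$ on $\{g_E\le\lambda/2\}$ gives a point $z$ with $g_E(z)=\lambda/2$ and $u(z)\ge\lambda/2$. Since $\lambda\le F_E(1)$, we have $\rho:=\dist(z,E)\le C$.

Let $x\in E$ be nearest to $z$. The map $\tau(\xi):=\rho/(\xi-z)$ sends $E$ into $\D(0,1)$ and multiplies distances in $E\cap\D(x,\rho)$ by at least $1/(4\rho)$. Hence $\capa\tau(E)\ge1/C$. So the Green function $G=g_{\tau(E)}\circ\tau$ of $D_\infty\cup\{\infty\}$ with pole at $z$ is at most $C$ on $\partial\D(z,\rho/2)$. On that circle $u\ge\lambda/6$ by Harnack's inequality. By the maximum principle and the symmetry of the Green function,
\[
\eps\ge u(\infty)\ge\frac\lambda{6C}\,G(\infty)=\frac\lambda{6C}\,g_E(z)=\frac{\lambda^2}{12C}.
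\]

Conversely, let $E$ fail to be uniformly perfect. If $E$ is irregular, then $F_E(0)>0$, so assume it is regular. There is a sequence of annuli $\{r<|z-x|<R\}$ disjoint from $E$, with $x\in E$, $R\le\diam E$ and $R/r\to\infty$. By \eqref{mass}, $m:=\mu_E(\D(x,r))\to0$. Moreover $m>0$, since otherwise $g_E$ would be harmonic, and hence zero, near $x\in\partial D_\infty$. For $K:=E\setminus\D(x,r)$ the function $g_K\ge g_E$ is harmonic in $|z-x|<R$. Jensen's formula and Harnack's inequality give
\[
g_K(x)\ge y:=\min\Big(1,\,m\log\frac R{2r}\Big),\qquad\int g_K\,d\mu_E\le3m\,g_K(x).
\]
Theorem~\ref{thm:dual}, applied to $yg_K/g_K(x)$, shows that $F_E(3my)\ge y$. Here $3my\to0$ and $y^2/(3my)\to\infty$.
\end{proof}

\section{Lagrange interpolation polynomials}\label{s:lagrange}

\subsection{The Lebesgue function}

\begin{nota}
For $Z=\{\zeta_0,\dots,\zeta_n\}\subset E$ we put
\begin{itemize}
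\item $N:=n+1$, $\ w(z):=\prod_k(z-\zeta_k)$, $\ w_k(z):=w(z)/(z-\zeta_k)$;
\item $\Delta_k:=w_k(\zeta_k)$ and $S(Z):=\sum_k1/|\Delta_k|$, so that $1/\delta(Z)\le S(Z)\le N/\delta(Z)$;
\item $\Lambda(z):=\sum_k|w_k(z)/\Delta_k|$, the Lebesgue function;
\item $\nu_Z$ for the uniform probability measure on $Z$.
\end{itemize}
\end{nota}

As in \cite{BKS}, where the idea is traced to J.~Siciak, we exploit the identity $\sum_kw_k/\Delta_k=1$. It gives
\begin{equation}\label{one}
1\le\Lambda(z)\le\frac{|w(z)|}{\delta(Z)}\sum_k\frac1{|z-\zeta_k|},\qquad z\notin Z .
\end{equation}
The logarithm of a sum of moduli of polynomials is subharmonic, so $\frac1n\log\Lambda\in\LL$. We also have the obvious bounds
\begin{equation}\label{two}
\frac{\|w\|_E}{\diam E}\le\delta(Z)\Lambda(E,Z)\le N\max_k\|w_k\|_E .
\end{equation}
Finally, $\sum_kw_k/|\Delta_k|$ has leading coefficient $S(Z)$, and monic polynomials of degree $n$ have norm at least $c^n$ on $E$. Therefore
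\begin{equation}\label{low}
\Lambda(E,Z)\ge c^nS(Z)\ge c^n/\delta(Z),\qquad\text{and so}\qquad\lambda(Z)\ge\eps(Z).
\end{equation}

\begin{lem}\label{lem:max}
If $\nu_{Z_n}\to\nu$ weak*, then
\[
\limsup_{n\to\infty}\big(\lambda(Z_n)-\eps(Z_n)\big)\le\max_Ep_\nu-\log c .
\]
If $E$ is regular, the limit exists and equality holds. In that case $\nu\mapsto\max_Ep_\nu$ is weak* continuous on the probability measures on $E$.
\end{lem}

\begin{proof}
Deleting one node does not change the limit measure, so the first assertion follows from \eqref{two} and (P3). By (P3), $\nu\mapsto\max_Ep_\nu$ is upper semicontinuous. If $\nu_j\to\nu$, then $p_{\nu_j}\le\max_Ep_{\nu_j}+g_E$ by (P2). Averaging over $\D(z,r)$ with $z\in E$, we get $p_\nu(z)\le p_\nu^r(z)\le\liminf\max_Ep_{\nu_j}+\omega(r)$. For regular $E$ this proves continuity. The left inequality in \eqref{two} then gives the equality.
\end{proof}

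\subsection{Weighted Fekete points}

Let $Q$ be a continuous real function on $E$. A \emph{$Q$-Fekete set} $Z\subset E$ of $n+1$ points maximizes $\prod_{j<k}|\zeta_j-\zeta_k|\prod_ke^{-nQ(\zeta_k)}$. Varying one point shows that $|\Delta_k|e^{-nQ(\zeta_k)}=\|w_ke^{-nQ}\|_E$. This norm is at least $\exp\int(\log|w_k|-nQ)\,d\mu_E$, whence
\begin{equation}\label{fek}
|\Delta_k|\ge c^n\exp\Big(nQ(\zeta_k)-n\int Q\,d\mu_E\Big),\qquad k=0,\dots,n .
\end{equation}

Let $\nu$ be a probability measure on $E$ with continuous potential. By the minimum principle, $p_\nu$ attains its minimum over $\cj$ on $\supp\nu$. Put
\[
\Pi(\nu):=\big(\log c-\min p_\nu,\ \max_Ep_\nu-\min p_\nu\big).
\]

\begin{lem}\label{lem:fek}
If $E$ is regular and $Z_n$ are $p_\nu$-Fekete sets, then $(\eps(Z_n),\lambda(Z_n))\to\Pi(\nu)$.
\end{lem}

\begin{proof}
The equilibrium measure in the external field $p_\nu$ is $\nu$, so $\nu_{Z_n}\to\nu$ \cite[Theorems I.3.3 and III.1.3]{ST}. By \eqref{fek} and (P1), $\frac1n\log\delta(Z_n)\ge\min p_\nu$. Some sequence of nodes tends to a minimum point of $p_\nu$ in $\supp\nu$, and (P3) gives $\limsup\frac1n\log\delta(Z_n)\le\min p_\nu$. Now use Lemma~\ref{lem:max}.
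\end{proof}

\subsection{The possible growth rates}

\begin{proof}[Proof of Main Theorem \ref{main}]
(i) Pass to a subsequence along which $\lambda(Z_n)$ tends to its upper limit and $\nu_{Z_n}\to\nu$. Take logarithms in \eqref{one} and average over $\D(z,r)$. The mean of $1/|\cdot-\zeta|$ over such a disk is at most $2/r$, so Jensen's inequality gives
\[
\log\delta(Z_n)\le Np^r_{\nu_{Z_n}}(z)+\log(2N/r).
\]
Divide by $n$, let $n\to\infty$ and then $r\to0$. We find that $v:=p_\nu-\log c+\eps$ is nonnegative in $\cj$. Thus $v\in\LL$, the measure $\nu$ has finite energy, and $\int v\,d\mu_E=\eps$ by (P1). In particular $\eps\ge0$. Lemma~\ref{lem:max} and Theorem~\ref{thm:dual} yield $\lim\lambda(Z_n)\le\max_Ev\le F_E(\eps)$. The lower bound is \eqref{low}. The same proof applies to subsequences of an array.

(ii) Let $K\subset E$ have positive capacity, let $z_0\in E\setminus K$, and let $Z_n$ be ordinary Fekete sets of $K$. Then $|\Delta_k|=\|w_k\|_K\ge(\capa K)^n$ and $\delta(Z_n)^N\le\prod_{j\ne k}|\zeta_j-\zeta_k|$. So $\delta(Z_n)^{1/n}\to\capa K$ by the Fekete--Szeg\H o theorem. Since $\nu_{Z_n}\to\mu_K$, inequality \eqref{two} gives $\liminf\lambda(Z_n)\ge g_K(z_0)$.

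Shrinking $K$ increases $g_K$. By Lemma~\ref{lem:ivt} we may therefore require $\capa K=e^{-\eps}c$ in \eqref{F}. Removing a small open disk around a maximum point of $g_K$ on $E$ changes $\capa K$ as little as we please. Hence there are $K_j\subset E$ and $z_j\in E\setminus K_j$ with $\capa K_j\to e^{-\eps}c$ and $\liminf g_{K_j}(z_j)\ge F_E(\eps)$. Let $Z_n$ be a Fekete set of $K_{j(n)}$, where $j(n)\to\infty$ slowly enough. Then $\eps(Z_n)\to\eps$ and $\liminf\lambda(Z_n)\ge F_E(\eps)$. In view of (i), this proves the first assertion.

Now let $E$ be regular, with $\diam E\le1$. Let $\mathcal R$ be the closure of the set of all pairs $\Pi(\nu)$. By Lemma~\ref{lem:fek} and a diagonal argument, every point of $\mathcal R$ is a limit of the required kind. The following three properties show that $\mathcal R$ contains every pair $\theta(\eps,F_E(\eps))+(1-\theta)(\eps,\eps)$ with $0\le\theta\le1$, as needed.

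(a) \emph{$(\eps,F_E(\eps))\in\mathcal R$.} Let $K\subset E$ with $\capa K=e^{-\eps}c$. There are compact sets $A_j$ with $\mu_K(A_j)\to1$ such that the normalized restrictions $\nu_j$ of $\mu_K$ to $A_j$ have continuous potentials \cite[Lemma I.6.10]{ST}. On $E$ we have $\mu_K(A_j)p_{\nu_j}\ge p_{\mu_K}\ge\log\capa K$, while $\int p_{\nu_j}d\mu_K=\log\capa K$. So $\min p_{\nu_j}\to\log\capa K$, and $\Pi(\nu_j)\to(\eps,\max_Eg_K)$ by Lemma~\ref{lem:max}.

(b) \emph{$\theta\mathcal R\subset\mathcal R$ for $0\le\theta\le1$.} Indeed, $\Pi(\theta\nu+(1-\theta)\mu_E)=\theta\,\Pi(\nu)$.

(c) \emph{$\mathcal R+(\eta,\eta)\subset\mathcal R$ for $\eta>0$.} Let $p_\nu$ be continuous, $x\in\supp\nu$, and let $\nu'$ be the normalized restriction of $\nu$ to $\D(x,r)$. Its potential is continuous, because two upper semicontinuous functions with a continuous sum are continuous. For $\nu_\theta:=(1-\theta)\nu+\theta\nu'$, the number $\min p_{\nu_\theta}$ depends continuously on $\theta$ and is at most $\theta\log r$. For small $r$ it therefore equals $\min p_\nu-\eta$ at some $\theta=O(1/|\log r|)$. As $r\to0$, these measures tend to $\nu$, and $\Pi(\nu_\theta)\to\Pi(\nu)+(\eta,\eta)$ by Lemma~\ref{lem:max}.

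(iii) Let $\lambda(Z_n)\to0$. We have $\log(c/\diam E)\le\eps(Z_n)\le\lambda(Z_n)$, and by (i) no limit point of $\eps(Z_n)$ is negative. So $\eps(Z_n)\to0$. By (i) and (ii), the converse holds for all arrays exactly when $F_E(0)=0$. By Corollary~\ref{cor:F}, this means that $E$ is regular.
\end{proof}

\section{On Lebesgue constants in a fixed degree}\label{s:rate}

In this section $C$ denotes constants depending only on $E$, not necessarily the same at each occurrence.

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(i)}]
Let $\alpha\in(0,1]$ be a H\"older exponent of $g_E$ and $\gamma:=\alpha/2$. By \eqref{mass}, $\int|z-\zeta|^{-\gamma}d\mu_E(z)\le C$ for $\zeta\in E$. Hence \eqref{one} and Jensen's inequality give
\begin{align*}
\int\log\Lambda\,d\mu_E&\le N\log c-\log\delta(Z)+\frac1\gamma\log\sum_k\int\frac{d\mu_E(z)}{|z-\zeta_k|^\gamma}\\
&\le n\,\eps(Z)+C\log N .
\end{align*}
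Apply Theorem~\ref{thm:dual} to $\frac1n\log\Lambda$, and recall \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(ii)}]
The upper estimate of $\lambda^*_n(\eps)$ follows from (i) and $F_E(t\eps)\le tF_E(\eps)$. For the lower estimate we may assume that $E=\partial\widehat E$ and $\diam E=1$. Fix $n\ge2$, put $m:=n-1$, and choose $r=n^{-C}$ with $\omega(r)\le1/n$.

Let $\eps'>0$, $z_0\in E$, and let $K\subset E$ be compact with $\capa K\ge e^{-\eps'}c$. After a translation, $z_0=0$. The function $Q:=g_K^r\ge g_K$ is subharmonic, Lipschitz with constant $1/r$, and equal to $\log|z|+O(1)$ at infinity. Its oscillation on $\D(0,1)$ is at most $C\log n$. By Fubini's theorem,
\[
\int Q\,d\mu_E=\int g_E^r\,d\mu_K+\log\frac c{\capa K}\le\eps'+\frac1n .
\]

\underline{Step I.} There is a polynomial $P$ of degree at most $m$ with
\begin{equation}\label{peak}
P(0)=1,\qquad|P|\le n^Ce^{m(Q-Q(0))}\quad\text{on }E .
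\end{equation}
This is the standard H\"ormander--Bombieri construction. Put $h:=r/n$ and $\varphi:=2(m-1)(Q-Q(0))$. Take a smooth cut-off $\chi$ supported in $\D(0,h)$, equal to $1$ on $\D(0,h/2)$, with $|\nabla\chi|\le C/h$. By \cite[Theorem 4.4.2]{Ho}, applied with the subharmonic weight $\varphi+2\log|z|$, the equation $\bar\partial u=\bar\partial\chi$ has a solution with
\[
\int_\cj\frac{|u|^2e^{-\varphi}\,dA}{|z|^2(1+|z|^2)^2}\le\int_\cj\frac{|\bar\partial\chi|^2e^{-\varphi}}{|z|^2}\,dA\le Ch^{-2},
\]
where $dA$ is area measure. Necessarily $u(0)=0$. So $P:=\chi-u$ is entire, $P(0)=1$ and $\int|P|^2e^{-\varphi}(1+|z|^2)^{-3}dA\le Ch^{-2}$. The growth of $\varphi$ forces $P$ to be a polynomial of degree at most $m$. The sub-mean value inequality on disks of radius $h$ gives $|P|\le Ch^{-2}e^{\varphi/2}$ on $E$. The bound on the oscillation of $Q$ now yields \eqref{peak}.

\underline{Step II.} Let $Y=\{\zeta_0,\dots,\zeta_m\}$ be a $Q$-Fekete set. In the rest of the proof $w,w_k,\Delta_k$ refer to $Y$. By \eqref{fek},
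\[
|\Delta_k|\ge ye^{mQ(\zeta_k)}\ge y,\qquad\text{where }y:=c^me^{-m\eps'-1}.
\]
Insert this and \eqref{peak} in the identity $1=\sum_kP(\zeta_k)w_k(0)/\Delta_k$. We obtain an index $l$ with
\begin{equation}\label{big}
\|w_l\|_E\ge n^{-C}ye^{mQ(0)}\ge n^{-C}ye^{mg_K(0)} .
\end{equation}

\underline{Step III.} We add one node so that $\delta$ drops to about $y$. Let $q:=\beta/8$, with $\beta$ from Definition~\ref{def:up}. Each disk of radius $R\le1$ centered on $E$ contains two disks of radius $qR$, centered on $E$ and at least $2qR$ apart. By iteration, it contains $n+1$ points of $E$ with mutual distances greater than $2R/L$, where $L=n^C$. One of them is at distance at least $R/L$ from the $n$-point set $Y$.

Apply this with $R:=y/\delta(Y)$ to the disk centered at a node $\zeta_i$ with $|\Delta_i|=\delta(Y)$. Call the resulting point $\zeta$ and put $Z:=Y\cup\{\zeta\}$. For $Z$, the product of distances at $\zeta_k$ is $|\Delta_k||\zeta_k-\zeta|\ge y/L$, and it is at most $y$ when $k=i$. The product at $\zeta$ is $|w(\zeta)|$, which is at least $y/(nL)$ by \eqref{one}. Thus
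\begin{equation}\label{deltaZ}
y/(nL)\le\delta(Z)\le y .
\end{equation}

\underline{Step IV.} The monic polynomial with zero set $Z$ is $W=(z-\zeta)(z-\zeta_l)w_l$. Where $\dist(z,E)=r$, the Bernstein--Walsh inequality gives $|w_l(z)|\le r^{-2}e^{(n+1)\omega(r)}\|W\|_E$. By the maximum principle, $\|w_l\|_E\le n^C\|W\|_E$. Together with \eqref{two}, \eqref{big} and \eqref{deltaZ}, this shows that for some $C_1=C_1(E)$
\[
n\,\eps(Z)\le m\eps'+C_1\log n,\qquad n\,\lambda(Z)\ge m\,g_K(z_0)-C_1\log n .
\]

Let $\eps'':=\eps-C_1n^{-1}\log n$. If $\eps''\le0$, the required estimate follows from $\lambda_n^*(\eps)\ge0$, since Fekete sets of $E$ have $\eps(Z)\le0$. Otherwise take $\eps':=n\eps''/m$, so that $\eps(Z)\le\eps$, and pass to the supremum over $K$ and $z_0$. By Corollary~\ref{cor:F},
\begin{align*}
n\lambda_n^*(\eps)+C_1\log n&\ge mF_E(\eps')\ge mF_E(\eps'')+\eps''\\
&\ge nF_E(\eps'')-C\ge n\,\frac{\eps''}{\eps}F_E(\eps)-C .
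\end{align*}
Division by $nF_E(\eps)\ge n\eps$ completes the proof.
\end{proof}

\section{A universal estimate for continua}\label{s:cont}

For continua the term $C\log(n+1)$ in Theorem~\ref{thm:rate}(i) can be reduced to $\log n+O(1)$, at the cost of a factor $O(n)$ in the Lebesgue constant. The natural statement uses $S(Z)$ rather than $\delta(Z)$.

\begin{thm}\label{thm:S}
There is an absolute constant $C_0$ such that for every continuum $E$ and every $(n+1)$-point set $Z\subset E$, the number $B:=C_0(\capa E)^nS(Z)$ is at least $1$ and
\[
\Lambda(E,Z)\le4(n+1)\exp\Big(nF_E\Big(\frac{\log B}n\Big)\Big)\le8(n+1)\,T_{2n}\big(B^{1/(2n)}\big).
\]
\end{thm}

In this section all constants $C$ are absolute. For the proof we may assume that $E=\widehat E$ and $c=1$, so that $1\le\diam E\le4$.

\begin{nota}
We write $g:=g_E$, $\rho(z):=\dist(z,E)$ and $M(z,r):=\max_{\D(z,r)}g$. Let $\psi(\xi)=\xi+O(1)$ map $\{|\xi|>1\}$ conformally onto $D_\infty$, so that $g(\psi(\xi))=\log|\xi|$.
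\end{nota}

The theorems of Koebe and Bieberbach, applied in the disk with center $\xi$ and radius $|\xi|-1$, give
\begin{equation}\label{koebe}
\rho(\psi(\xi))\ge\frac{|\xi|-1}4\,|\psi'(\xi)|,\qquad\left|\frac{\psi''(\xi)}{\psi'(\xi)}\right|\le\frac4{|\xi|-1}.
\end{equation}
Beurling's projection theorem (see \cite[Section 4.5]{Ra}) gives
\begin{equation}\label{beurling}
M(\zeta,r)\le C\sqrt{r/r'}\;M(\zeta,r'),\qquad\zeta\in E,\ 0<r\le r'\le8 .
\end{equation}
(It applies directly for $r'\le1/2$, and larger $r'$ are covered by monotonicity.) We also need the mean value inequality with exponent $1/2$ for nonnegative subharmonic functions $u$ (see \cite[Theorem 2.1]{LS}):
\begin{equation}\label{halfmean}
\max_{\D(z,2r)}u^{1/2}\le\frac C{r^2}\int_{\D(z,3r)}u^{1/2}\,dA .
\end{equation}

\begin{lem}\label{lem:area}
Let $\nu$ be a probability measure on $E$, $0<t<1$, and $U:=\{t\le g\le1\}$. Then
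\[
I:=\int_U\Big(\int\frac{d\nu(\zeta)}{|z-\zeta|^4}\Big)^{1/2}dA(z)\le\frac C{\sqrt t}.
\]
\end{lem}

\begin{proof}
Below, $r$ runs through $8,4,2,1,\frac12,\dots$ and $U_r:=\{z\in U:\rho(z)\le r\}$. Since $g\ge\log\rho$, we have $|z-\zeta|\le8$ for $z\in U$, $\zeta\in E$. Splitting the inner integral into dyadic annuli, we get
\[
I\le4\sum_r\int_{U_r}\nu(\D(z,r))^{1/2}\,\frac{dA(z)}{r^2}\le2(I_1+I_2),
\]
where the last step is the inequality between the arithmetic and geometric means, with
\[
I_1:=\sum_r\int_{U_r}\frac{\nu(\D(z,r))}{M(z,2r)^{1/2}}\,\frac{dA(z)}{r^2},\qquad
I_2:=\sum_r\int_{U_r}M(z,2r)^{1/2}\,\frac{dA(z)}{r^2}.
\]

If $z\in U$ and $|z-\zeta|\le r$, then $M(z,2r)\ge M(\zeta,r)\ge t$. By Fubini's theorem,
\[
I_1\le\pi\int\sum_{r:\,M(\zeta,r)\ge t}M(\zeta,r)^{-1/2}\,d\nu(\zeta).
\]
If $r_0$ is the least radius in the inner sum, then by \eqref{beurling} its terms are at most $Ct^{-1/2}(r_0/r)^{1/4}$. Hence $I_1\le Ct^{-1/2}$.

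For $z\in U$ we have $M(z,2r)\le2\max_{\D(z,2r)}u$, where $u:=\max(g-t/2,0)$. If $z\in U_r$, then $\rho\le4r\le32$ on $\D(z,3r)$. So \eqref{halfmean} and Fubini's theorem give
\[
I_2\le C\sum_r\frac1{r^2}\int_{\{\rho\le4r\}}u^{1/2}\,dA\le C\int_{\{g>t/2,\ \rho\le32\}}\frac{g^{1/2}}{\rho^2}\,dA .
\]
On the last set $g\le\log36$, so the first inequality in \eqref{koebe} implies $1/\rho\le C|\nabla g|/g$ there. Changing variables by $\psi$, we conclude that
\[
I_2\le C\int_{\{g>t/2\}}g^{-3/2}|\nabla g|^2\,dA=2\pi C\int_{t/2}^\infty x^{-3/2}\,dx\le Ct^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Once $B\ge1$ is known, the second inequality follows from Proposition~\ref{prop:cont} and $T_{2n}(x)=\cosh(2n\arcosh x)$. Write $S=S(Z)$. We always have $1\le\Lambda(E,Z)\le4^nS$. Since $F_E(\eps)\ge\eps$, this settles the case $N<24$ if $C_0\ge4^{23}$.

Let $N\ge24$ and $R:=e^{1/N}$. Denote by $\langle\cdot\rangle$ the mean over $\theta\in[0,2\pi]$, and put
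\[
f:=\frac1w=\sum_k\frac1{\Delta_k(z-\zeta_k)},\qquad G(\theta):=\big|f(\psi(Re^{i\theta}))\,\psi'(Re^{i\theta})\big| .
\]
We first estimate $f'''$ on average and then recover $f$ from it, using the zero of order $N$ of $f$ at infinity.

\underline{Step I.} We have $|f'''(z)|\le6S\int|z-\zeta|^{-4}d\nu(\zeta)$, where $\nu$ gives mass $1/(S|\Delta_k|)$ to $\zeta_k$. The function
\[
H(\xi):=\xi^Nf'''(\psi(\xi))\,\psi'(\xi)^4
\]
is holomorphic for $|\xi|>1$ and at infinity. Lemma~\ref{lem:area} with $t=1/(2N)$ and a change of variables give
\[
\int_{\sqrt R\le|\xi|\le R}|H|^{1/2}\,dA\le\sqrt e\int_U|f'''|^{1/2}\,dA\le C(SN)^{1/2}.
\]
This annulus has area at least $\pi/N$, and the circular means of $|H|^{1/2}$ do not increase with the radius. So $\langle|H(Re^{i\theta})|^{1/2}\rangle\le C(SN^3)^{1/2}$. Put $H^*(\theta):=\sup_{x\ge R}|H(xe^{i\theta})|$. The Hardy--Littlewood maximal theorem in the Hardy space with exponent $1/2$ \cite[Theorem 1.9]{Du} yields
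\begin{equation}\label{Hstar}
\big\langle(H^*)^{1/2}\big\rangle\le C(SN^3)^{1/2}.
\end{equation}

\underline{Step II.} Fix $\theta$, and let $z:=\psi(Re^{i\theta})$ and $a:=|\psi'(Re^{i\theta})|$. Integration by parts along the curve $y=\psi(xe^{i\theta})$, $x\ge R$, gives
\[
f(z)=-\frac12\int_z^\infty f'''(y)(y-z)^2\,dy .
\]
With $q:=(x-1)/(R-1)$, the second inequality in \eqref{koebe} shows that
\[
aq^{-4}\le|\psi'(xe^{i\theta})|\le aq^4,\qquad\text{and hence}\qquad|y-z|\le a(R-1)q^5 .
\]
Moreover $|f'''(y)|\,|dy|\le H^*(\theta)\,x^{-N}a^{-3}q^{12}\,dx$. Therefore
\[
G(\theta)=a|f(z)|\le\frac{H^*(\theta)}{(R-1)^{20}}\int_1^\infty\frac{(x-1)^{22}}{x^N}\,dx\le C\,\frac{H^*(\theta)}{N^3},
\]
because $R-1\ge1/N$ and the integral equals $22!/\big((N-1)\cdots(N-23)\big)$. By \eqref{Hstar} we get $\langle(G/S)^{1/2}\rangle\le C$, and so $\langle\log^+(G/S)\rangle\le C$.

The functions $\psi'(\xi)$ and $(\psi(\xi)-\zeta_k)/\xi$ have no zeros and equal $1$ at infinity. Hence $\langle\log G\rangle=-N\log R=-1$. For a suitable absolute $C_0$ it follows that
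\begin{equation}\label{logplus}
\langle\log^+(S/G)\rangle=\log S+1+\langle\log^+(G/S)\rangle\le\log(C_0S)=\log B .
\end{equation}
In particular $B\ge1$.

\underline{Step III.} At $z=\psi(Re^{i\theta})$, the first inequality in \eqref{koebe} gives
\[
\Lambda(z)\le S|w(z)|/\rho(z)\le4NS/G(\theta).
\]
Let $v:=\frac1n\log^+\big(\Lambda/(4N)\big)\in\LL$, and let $\mu'$ be the image of $d\theta/2\pi$ under $\theta\mapsto\psi(Re^{i\theta})$. By \eqref{logplus}, $\int v\,d\mu'\le\frac1n\log B$. The measure $\mu'$ is the equilibrium measure of $\{g\le1/N\}$, so $p_{\mu'}=\max(g,1/N)\ge p_{\mu_E}$. By Remark~\ref{rem:red} and Fubini's theorem, $\int v\,d\mu_E\le\int v\,d\mu'$. Theorem~\ref{thm:dual} now gives $\max_Ev\le F_E(\frac1n\log B)$, which is the first inequality of the theorem.
\end{proof}

Since $S(Z)\le2n/\delta(Z)$, Theorem~\ref{thm:S} and \eqref{low} prove the first part of Theorem~\ref{thm:cont}. The following example proves the second.

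\begin{exa}\label{exa:segment}
Let $E=[-1,1]$, $n\ge2$, $b\ge1$ and $P(z):=T_n(b(z+1)-1)$. Let $Z\subset E$ consist of the $n+1$ points where $P=\pm1$. The signs of $P(\zeta_k)$ and of $\Delta_k$ both alternate, so $S(Z)$ is the leading coefficient $2^{n-1}b^n$ of $P$. For these Chebyshev--Lobatto nodes the numbers $1/|\Delta_k|$ are equal at the interior nodes and half as large at the two extreme ones. Thus $\delta(Z)=n/S(Z)$ and $D=c^n/\delta(Z)=b^n/(2n)$. Finally,
\[
\Lambda(E,Z)\ge P(1)=T_{2n}\big(\sqrt b\,\big)=T_{2n}\big((2nD)^{1/(2n)}\big).
\]
Taking $D=e^{n\eps}$, we obtain
\[
\lambda_n^*(\eps)\ge F_E\Big(\eps+\frac{\log2n}n\Big)-\frac{\log2}n\ge F_E(\eps)+\frac{\log n}n .
\]
So the order $n^{-1}\log n$ of the error terms in Theorem~\ref{thm:rate} cannot be improved.
\end{exa}

\begin{rem}
Theorem~\ref{thm:cont} determines the argument of the Chebyshev polynomial up to the absolute constant $C$. We do not know the best value of this constant, nor whether the factor $n+1$ in front can be removed.
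\end{rem}

\end{document}
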